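\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gt}{\mathfrak g}
\newcommand{\htt}{\mathfrak h}
\newcommand{\mt}{\mathfrak m}
\newcommand{\lt}{\mathfrak l}
\newcommand{\at}{\mathfrak a}
\newcommand{\Bu}{\mathcal B}
\newcommand{\Zp}{\mathbb Z}
\newcommand{\Rp}{\mathbb R}
\newcommand{\Fp}{\mathbb F}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The orbit method for locally compact nilpotent groups\\ and their inductive limits}
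\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a second countable locally compact nilpotent group obtained from a Lie ring $\gt$ by the Lazard correspondence. We prove that the primitive spectrum of $C^*(G)$ is homeomorphic to the space of coadjoint quasi-orbits in the Pontryagin dual of $\gt$. This was known under additional duality and regularity assumptions. The correspondence is compatible with pull-backs, induction and tensor products. Using the first of these properties, we extend it to countable inductive limits, in particular to the groups of locally nilpotent real Lie algebras of countable dimension. We also show that quasi-orbits cannot be replaced by orbits, even when $C^*(G)$ is liminal.
\end{abstract}
\tableofcontents

\section{Introduction}

All locally compact groups below are second countable, and all representations of groups are unitary and strongly continuous. By a \emph{Lazard ring} we mean a locally compact Lie ring $\gt$, nilpotent of class at most $k$, in which multiplication by $k!$ is bijective. The Campbell--Hausdorff formula turns $\gt$ into a locally compact group $G$, which acts on the Pontryagin dual $\wh\gt$ of the additive group of $\gt$. Two points of $\wh\gt$ lie in the same \emph{quasi-orbit} if their orbits have the same closure. Our subject is the relation between the space $\wh\gt/{\approx}$ of quasi-orbits and the space $\Prim C^*(G)$ of primitive ideals.

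For real Lie algebras, A. Kirillov \cite{Ki} found a bijection between coadjoint orbits and irreducible representations, and I. Brown \cite{Br} proved that it is a homeomorphism. Another proof is due to K. Joy \cite{Jo}, and the $p$-adic analogue is due to M. Boyarchenko and M. Sabitova \cite{BS}. In 1977 R. Howe \cite{Ho} began to extend the method to general locally compact nilpotent groups. These groups need not be of type I, which is why quasi-orbits and primitive ideals appear. Discrete groups were studied further in \cite{CMP}, \cite{BKM}, and groups of class two in \cite{BP}.

The most general result we know of is that of S. Echterhoff and H. Kl\"uver \cite{EK}, who call $(G,\gt)$ a nilpotent $k$-Lie pair. They construct the Kirillov map for the pairs satisfying a duality assumption, and prove that it is a homeomorphism under a further assumption called regularity. To our knowledge, the general case has remained open. The first of our three results settles it (see Theorem~\ref{theo:main}).

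\begin{main}
Let $\gt$ be an arbitrary Lazard ring. To each $f\in\wh\gt$ one can canonically attach a representation $\pi_f$ of $G$, induced from a character of a closed subgroup, so that

\textup{i)} the ideals $\ker\pi_f$ are exactly the primitive ideals of $C^*(G)$;

\textup{ii)} the map $f\mapsto\ker\pi_f$ induces a homeomorphism of $\wh\gt/{\approx}$ onto $\Prim C^*(G)$.
\end{main}

The guiding idea comes from the work of M. Ignatyev and A. Petukhov \cite{IP} on enveloping algebras. They show that the orbit correspondence, extended from primitive to radical ideals, commutes with restriction to subalgebras. This lets them pass to locally nilpotent Lie algebras, where the required linear forms are found by imposing countably many open conditions. We also put restriction first. Theorem~\ref{theo:res} describes the pull-back of $\pi_f$ along an arbitrary morphism. It is proved before any continuity is known, and it drives the proof of continuity in both directions. It also gives our second result, a unitary counterpart of the main theorem of \cite{IP} (see Theorem~\ref{theo:lim}).

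\begin{main}
Let $\gt$ be the union of a sequence of Lazard rings, each closed in the next, and let $G$ be the union of the corresponding groups. The space of weak equivalence classes of irreducible representations of $G$ is homeomorphic to $\wh\gt/{\approx}$.
\end{main}

Here the nilpotency class may be unbounded, and $G$ need not be locally compact. An example is the group of finitary unitriangular real matrices; for such groups, representations attached to certain generic orbits were constructed by A. Kosyak \cite{Ko}.

In the setting of \cite{EK}, if all coadjoint orbits are locally closed then they parametrize the irreducible representations themselves. One might expect the orbits to be locally closed whenever $G$ is of type I. Our third result shows that this is false (see Theorem~\ref{theo:ex}).

\begin{main}
There is a Lazard ring of class four such that $C^*(G)$ is liminal, but uncountably many coadjoint orbits correspond to one irreducible representation.
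\end{main}

Three further ideas are borrowed. Elements of the second centre act on a representation with a central character as twists by characters; this is a classical device, cf.\ \cite{Ho}, \cite{Gr}, \cite{Po}. Fell's topology on subgroup-representation pairs was applied to the Kirillov map in \cite{Jo}. The category argument in Section~\ref{sect:lim} adapts Dixmier's proof that separable prime $C^*$-algebras are primitive \cite{Di}. What allows us to drop the assumptions of \cite{EK} is that we never choose or compare polarizations. The representation $\pi_f$ is induced from a canonical subgroup and is usually reducible.

Section~\ref{sect:pre} collects the known facts that we use. In Section~\ref{sect:lc} we define $\pi_f$, prove the restriction theorem and deduce the first result. Section~\ref{sect:lim} deals with inductive limits, and Section~\ref{sect:ex} contains the example of class four.

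\section{Preliminaries}\label{sect:pre}

\subsection{Weak containment and the primitive spectrum}

Let $G$ be a locally compact group. We identify a set $S$ of representations with its direct sum, and write $\ker S$ for its kernel in $C^*(G)$. Weak containment $S\prec T$ means that $\ker S\supset\ker T$, and weak equivalence $S\sim T$ means that the kernels are equal. The following facts are standard, see \cite{F1} and \cite[Appendices E, F]{BHV}.

\begin{itemize}
\item Pull-back along a continuous homomorphism, induction from a closed subgroup and tensor products preserve weak containment.
\item Induction can be performed in stages, and $\Ind_H^G(\tau\otimes\sigma|_H)\cong(\Ind_H^G\tau)\otimes\sigma$.
\item Every representation is weakly equivalent to a set of irreducible ones. The regular representation of an abelian group is weakly equivalent to any dense set of characters.
\item If $N$ is a closed normal subgroup then
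\begin{equation}\label{eq:normal}
(\Ind_N^G\tau)|_N\sim\{g.\tau\mid g\in G\}.
\end{equation}
\end{itemize}
The primitive spectrum of a separable $C^*$-algebra has a countable base. A proper closed ideal of such an algebra is primitive if and only if it is prime, that is, it is not the intersection of two strictly larger closed ideals \cite{Di}, \cite[\S4.3]{Pe}.

\begin{lemma}\label{lemm:sat}
Let $N$ be a closed normal subgroup with $G/N$ abelian. If $S\otimes\chi\prec S$ for all $\chi$ in a dense set of characters of $G/N$, then $S\sim\Ind_N^G(S|_N)$.
\end{lemma}
\begin{proof}
The right-hand side is the tensor product of $S$ with the regular representation of $G/N$. The latter weakly contains the trivial character and is weakly contained in the given dense set.
\end{proof}

\subsection{Varying subgroups}

The closed subgroups of $G$ form a compact metrizable space in the Chabauty topology. Here $H_n\to H$ means that each point of $H$ is the limit of a sequence $x_n\in H_n$, and that all cluster points of sequences $x_n\in H_n$ lie in $H$. If $G$ is abelian then $H_n\to H$ implies $H_n^\perp\to H^\perp$ in the dual group \cite[Theorem 1.1]{Co}.

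We recall a construction of Fell \cite[\S2]{F2}. Let $\Sigma$ be the space of pairs $(H,x)$ with $x\in H$. There are Haar measures $\mu_H$ such that $H\mapsto\int_Hw(H,x)\,d\mu_H(x)$ is continuous for every $w\in C_c(\Sigma)$. Under fibrewise convolution, $C_c(\Sigma)$ has a separable $C^*$-completion $C^*_s(G)$, and $w\mapsto w(H,\cdot)$ extends to a surjection $C_s^*(G)\to C^*(H)$. So a representation $\sigma$ of $H$ defines a representation $W(H,\sigma)$ of $C_s^*(G)$.

We write $(H_n,\sigma_n)\to(H,\sigma)$ if $H_n\to H$ and $W(H,\sigma)$ is weakly contained in every subsequence of $W(H_n,\sigma_n)$. This depends only on the weak equivalence classes of the representations.

\begin{theorem}[{\cite[Theorems 3.2, 4.2]{F2}}]\label{theo:Fell}
Assume that $(H_n,\sigma_n)\to(H,\sigma)$.

\textup{i)} If $L_n\subset H_n$ are closed subgroups and $L_n\to L$, then $(L_n,\sigma_n|_{L_n})\to(L,\sigma|_L)$.

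\textup{ii)} $\Ind_H^G\sigma\prec\{\Ind_{H_n}^G\sigma_n\mid n\ge1\}$.
\end{theorem}

\begin{lemma}\label{lemm:select}
Assume that $(H_n,S_n)\to(H,\sigma)$, that $\tau\prec\sigma$ and that $\ker\tau$ is primitive. After passing to a subsequence, there are $\sigma_n\in S_n$ with $(H_n,\sigma_n)\to(H,\tau)$.
\end{lemma}
\begin{proof}
The ideal $P=\ker W(H,\tau)$ is primitive. Let $U_1\supset U_2\supset\ldots$ be a base of its neighbourhoods. For every $n_0$, the point $P$ lies in the closure of the union of the supports of $W(H_n,\rho)$, where $n\ge n_0$ and $\rho\in S_n$. So we can choose $n_1<n_2<\ldots$ and $\sigma_{n_i}\in S_{n_i}$ such that the support of $W(H_{n_i},\sigma_{n_i})$ meets $U_i$. This sequence has the required property.
\end{proof}

\begin{lemma}\label{lemm:char}
Assume that $(H_n,\chi_n)\to(H,\tau)$, where the $\chi_n$ are one-dimensional and $\ker\tau$ is primitive. Then $\tau$ is a multiple of a one-dimensional representation $\chi$, and $\chi_n(x_n)\to\chi(x)$ whenever $x_n\in H_n$ and $x_n\to x$.
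\end{lemma}
\begin{proof}
The ideals of codimension one form a closed subset of $\Prim C_s^*(G)$, homeomorphic to the Gelfand spectrum of the largest commutative quotient. The kernels of $W(H_n,\chi_n)$ converge to that of $W(H,\tau)$. Hence $\tau$ is a multiple of some $\chi$, and
$$\int_{H_n}u\chi_n\,d\mu_{H_n}\to\int_Hu\chi\,d\mu_H\quad\text{for all }u\in C_c(G).$$
Pick $u$ for which the limit is nonzero. The functions $u(x_n^{-1}\,\cdot)$ converge uniformly to $u(x^{-1}\,\cdot)$. Their supports lie in one compact set, on which the measures $\mu_{H_n}$ are uniformly bounded. Therefore $\chi_n(x_n)\int u\chi_n\,d\mu_{H_n}\to\chi(x)\int u\chi\,d\mu_H$, and the claim follows.
\end{proof}

\subsection{Lazard rings and quasi-orbits}

\begin{definition}
Let $k\ge1$ and $\Lambda=\Zp[1/k!]$. A \emph{Lazard ring of level $k$} is a locally compact abelian group $\gt$ with a continuous Lie bracket, nilpotent of class at most $k$, in which multiplication by $k!$ is bijective. A \emph{subring} (respectively, an \emph{ideal}) is a closed Lie $\Lambda$-subalgebra (respectively, $\Lambda$-ideal); it is given the same level. A \emph{morphism} $\mt\to\gt$ is a continuous homomorphism of Lie rings, where the level of $\mt$ is at most that of $\gt$.
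\end{definition}

By the open mapping theorem, each element of $\Lambda$ acts continuously on $\gt$. The terms of degree at most $k$ in the Campbell--Hausdorff series have coefficients in $\Lambda$. They define a group law $x*y$ on the space $\gt$, and $x*y*(-x)=e^{\ad x}y$. We denote this group by $G$, and use capital letters in the same way for other Lazard rings. By Lazard's correspondence \cite{La}, every locally compact nilpotent group of class at most $k$ whose $k!$-th power map is a homeomorphism arises in this way.

Put $\gt^1=\gt$, and let $\gt^{j+1}$ be the additive span of $[\gt,\gt^j]$. These are $\Lambda$-submodules, not necessarily closed, and $[\gt^i,\gt^j]\subset\gt^{i+j}$. We write $\wh\gt=\mathrm{Hom}(\gt,\Rp/\Zp)$ additively and put $\chi_f=e^{2\pi if}$. The coadjoint action is $x.f=f\circ e^{-\ad x}$. If $\htt$ is a subring and $f(\htt^2)=0$ then $\chi_f$ is a character of $H$. If $\htt\supset\gt^2$ then $G/H=\gt/\htt$, and the characters of $G/H$ are the $\chi_\psi$ with $\psi\in\htt^\perp$.

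\begin{lemma}\label{lemm:Baire}
Let a group $G$ act by homeomorphisms on a nonempty Polish space $X$. If for any two nonempty open subsets of $X$ some orbit meets both, then $X$ has a dense orbit.
\end{lemma}
\begin{proof}
Let $U$ run over the nonempty members of a countable base. The sets $G.U$ are open and dense, so they have a common point.
\end{proof}

The space $\wh\gt/{\approx}$ carries the quotient topology. Its closed subsets correspond to the closed invariant subsets of $\wh\gt$.

\section{Locally compact nilpotent groups}\label{sect:lc}

Throughout this section $\gt$ is a Lazard ring of level $k$. We construct $\pi_f$ in Subsection~\ref{sst:pi} and compute its pull-backs in Subsection~\ref{sst:res}. This computation is applied to varying subgroups in Subsection~\ref{sst:cont}, and the results are assembled in Subsection~\ref{sst:main}.

\subsection{The representations $\pi_f$}\label{sst:pi}

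Let $c\ge2$, and let $f\in\wh\gt$ vanish on $\gt^{c+1}$. For $a\in\gt^{c-1}$ put $\psi_a=f([a,\cdot\,])\in\wh\gt$, and set
\begin{equation}\label{eq:prime}
\gt'=\{x\in\gt\mid\psi_a(x)=0\text{ for all }a\in\gt^{c-1}\}.
\end{equation}
Then $\gt'$ is an ideal containing $\gt^2$, and $f$ vanishes on $(\gt')^c$. The $\psi_a$ form a subgroup of $\wh\gt$ with common kernel $\gt'$, so they are dense in $(\gt')^\perp$. Every $e\in G.f$ agrees with $f$ on $\gt^c$, and hence defines the same $\psi_a$ and the same $\gt'$. Since $(\ad a)^2\gt\subset\gt^{2c-1}\subset\gt^{c+1}$, we have
\begin{equation}\label{eq:shift}
(-a).e=e+\psi_a\quad\text{for all }e\in G.f,\ a\in\gt^{c-1}.
\end{equation}

\begin{definition}
Define a subring $\htt(f)$ recursively. If $f(\gt^2)=0$, put $\htt(f)=\gt$. Otherwise take the least $c$ with $f(\gt^{c+1})=0$ and put $\htt(f)=\htt(f|_{\gt'})$. The number $c$ drops at each step, and $f$ vanishes on $\htt(f)^2$. Set
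$$\pi_f=\Ind_{H(f)}^G\chi_f,\qquad \Pi(Y)=\{\pi_f\mid f\in Y\}\quad\text{for }Y\subset\wh\gt.$$
\end{definition}

If $c$ in \eqref{eq:prime} is not the least possible one then $\gt'=\gt$. So, for every $c\ge2$ with $f(\gt^{c+1})=0$,
\begin{equation}\label{eq:stage}
\htt(f)=\htt(f|_{\gt'}),\qquad\pi_f\cong\Ind_{G'}^G\pi_{f|_{\gt'}}.
\end{equation}
The construction commutes with isomorphisms of Lazard rings; in particular, $\pi_{g.f}\cong\pi_f$. Together with \eqref{eq:normal} this gives
\begin{equation}\label{eq:resprime}
\pi_f|_{G'}\sim\Pi\big((G.f)|_{\gt'}\big).
\end{equation}
The subring $\htt(f)$ depends only on $f|_{\gt^2}$. Therefore
\begin{equation}\label{eq:twist}
\pi_{f+\psi}\cong\pi_f\otimes\chi_\psi\quad\text{if }\psi(\gt^2)=0.
\end{equation}

\begin{example}
If $\gt$ has class two then $\htt(f)$ is the radical of the form $f([\cdot,\cdot])$. For a real Heisenberg algebra and $f$ nonzero on the centre, $\htt(f)$ is the centre, and $\pi_f$ is an infinite multiple of a Schr\"odinger representation.
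\end{example}

\begin{lemma}\label{lemm:Puk}
We have $f+\htt(f)^\perp\subset\ov{G.f}$.
\end{lemma}
\begin{proof}
We use induction on $c$, where $f(\gt^{c+1})=0$. For $c=1$ there is nothing to prove. Let $c\ge2$ and $e\in f+\htt(f)^\perp$. By induction, $e|_{\gt'}$ lies in the closure of $G'.(f|_{\gt'})$. The restriction map $\wh\gt\to\wh{\gt'}$ is open with kernel $(\gt')^\perp$, so $e$ lies in the closure of $G'.f+(\gt')^\perp$. By \eqref{eq:shift} and the density of the $\psi_a$, this set is contained in $\ov{G.f}$.
\end{proof}

The counterpart of \eqref{eq:shift} for representations is the following.

\begin{lemma}\label{lemm:inner}
Let $c\ge2$ and $f(\gt^{c+1})=0$. Let $\sigma$ be a representation of $G$ in which each $y\in\gt^c$ acts by the scalar $\chi_f(y)$. Then $\sigma\otimes\chi_{\psi_a}\cong\sigma$ for all $a\in\gt^{c-1}$, and $\sigma\sim\Ind_{G'}^G(\sigma|_{G'})$. This applies to every $\sigma\prec\pi_f$.
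\end{lemma}
\begin{proof}
For $x\in\gt$ we have $(-x)*a*x*(-a)\equiv[a,x]$ modulo $\gt^{c+1}$. Hence $\sigma(a)\sigma(x)\sigma(a)^{-1}=\chi_{\psi_a}(x)\sigma(x)$, and Lemma~\ref{lemm:sat} applies.

Since $f([\gt,\gt^c])=0$, the subgroup $\gt^c$ survives each step of the recursion and lies in $\htt(f)$. It is normal in $G$, and the restriction of $\chi_f$ to it is $G$-invariant. So it acts by $\chi_f$ in $\pi_f$, and hence in every representation weakly contained in $\pi_f$.
\end{proof}

\begin{proposition}\label{prop:prim}
The ideal $\ker\pi_f$ is primitive.
\end{proposition}
\begin{proof}
We use induction on $c$ again. For $c=1$, $\pi_f$ is a character. Let $c\ge2$, and suppose that $\pi_f\sim\{\sigma_1,\sigma_2\}$. By \eqref{eq:resprime}, $\pi_{f|_{\gt'}}\prec\{\sigma_1|_{G'},\sigma_2|_{G'}\}$. The kernel of $\pi_{f|_{\gt'}}$ is prime, so $\pi_{f|_{\gt'}}\prec\sigma_i|_{G'}$ for some $i$. By \eqref{eq:stage} and Lemma~\ref{lemm:inner}, $\pi_f\prec\Ind_{G'}^G(\sigma_i|_{G'})\sim\sigma_i$. Thus $\ker\pi_f$ is not the intersection of two strictly larger closed ideals.
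\end{proof}

\subsection{Morphisms of Lazard rings}\label{sst:res}

The next theorem plays the role of the restriction theorem of \cite[Subsection 2.6]{IP}. The morphism need not be injective, and its image need not be closed. We write $\phi^*f=f\circ\phi$.

\begin{theorem}\label{theo:res}
For every morphism $\phi\colon\mt\to\gt$ and every $f\in\wh\gt$,
$$\pi_f\circ\phi\sim\Pi\big(\phi^*(G.f)\big).$$
\end{theorem}
\begin{proof}
We argue by induction on $c$, where $f(\gt^{c+1})=0$, for all morphisms at once. If $c=1$, both sides are the character $\chi_{\phi^*f}$. Let $c\ge2$. Put
$$Y=\phi^*(G.f),\qquad\mt_0=\phi^{-1}(\gt').$$
The set $Y$ is $M$-invariant, and $\mt_0$ is an ideal of $\mt$ containing $\mt^2$. The characters $\phi^*\psi_a$, $a\in\gt^{c-1}$, form a group with common kernel $\mt_0$. So they are dense in $\mt_0^\perp$.

Twisting by $\chi_{\phi^*\psi_a}$ preserves $\pi_f\circ\phi$ by Lemma~\ref{lemm:inner}, and it preserves $\Pi(Y)$ by \eqref{eq:shift} and \eqref{eq:twist}. By Lemma~\ref{lemm:sat}, it suffices to show that the restrictions of $\pi_f\circ\phi$ and $\Pi(Y)$ to $M_0$ are weakly equivalent. We show that both are weakly equivalent to $\Pi(Y|_{\mt_0})$.

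The first restriction is the pull-back of $\pi_f|_{G'}$ along $\mt_0\to\gt'$. The elements of $(G.f)|_{\gt'}$ vanish on $(\gt')^c$. So the claim follows from \eqref{eq:resprime} and the induction hypothesis.

For the second restriction, let $d\in Y$. It vanishes on $\mt^{c+1}$, so \eqref{eq:prime} attaches to $d$ and $c$ an ideal $\mt'$ of $\mt$. Since $\phi(\mt^{c-1})\subset\gt^{c-1}$, we have $\mt_0\subset\mt'$. By \eqref{eq:resprime}, $\pi_d|_{M'}\sim\Pi((M.d)|_{\mt'})$, and the elements of $(M.d)|_{\mt'}$ vanish on $(\mt')^c$. The induction hypothesis for the inclusion $\mt_0\subset\mt'$ now gives $\pi_d|_{M_0}\sim\Pi((M.d)|_{\mt_0})$. It remains to take the union over $d\in Y$.
\end{proof}

\begin{corollary}\label{coro:ind}
If $\htt$ is a subring of $\gt$ and $e\in\wh\htt$, then $\Ind_H^G\pi_e\sim\{\pi_f\mid f\in\wh\gt,\ f|_\htt=e\}$.
\end{corollary}
\begin{proof}
First let $\htt\supset\gt^2$, and choose an extension $f$ of $e$. By Theorem~\ref{theo:res}, $\pi_f|_H$ is weakly equivalent to the set of $G$-conjugates of $\pi_e$. These conjugates all induce the same representation of $G$. Hence
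$$\Ind_H^G\pi_e\sim\Ind_H^G(\pi_f|_H)\sim\{\pi_f\otimes\chi_\psi\mid\psi\in\htt^\perp\},$$
and \eqref{eq:twist} gives the claim. In general put $\htt_j=\ov{\htt+\gt^j}$. These are subrings, $\htt_1=\gt$, $\htt_{k+1}=\htt$ and $(\htt_j)^2\subset\htt_{j+1}\subset\htt_j$. Now induce in stages.
\end{proof}

\begin{corollary}\label{coro:all}
Every representation of $G$ is weakly equivalent to $\Pi(Y)$ for some $Y\subset\wh\gt$.
\end{corollary}
\begin{proof}
We prove this for representations $\sigma$ trivial on $\gt^{c+1}$, by induction on $c\ge1$. We may assume that $\sigma$ is irreducible. The subgroup $\gt^c$ is central modulo $\gt^{c+1}$, and on it the operations $*$ and $+$ agree modulo $\gt^{c+1}$. So the closure of $\gt^c$ acts by a continuous additive character. Extend this character to $\chi_f$, $f\in\wh\gt$; then $f(\gt^{c+1})=0$.

If $c=1$ then $\sigma=\pi_f$. If $c\ge2$ then $\sigma\sim\Ind_{G'}^G(\sigma|_{G'})$ by Lemma~\ref{lemm:inner}, and $\sigma|_{G'}$ is trivial on $(\gt')^c$. Apply the induction hypothesis and Corollary~\ref{coro:ind}.
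\end{proof}

\subsection{Limits of the representations $\pi_f$}\label{sst:cont}

\begin{proposition}\label{prop:cont}
Let $Y\subset\wh\gt$ and $f\in\wh\gt$. Then $\pi_f\prec\Pi(Y)$ if and only if $f\in\ov{G.Y}$.
\end{proposition}
\begin{proof}
We may assume that $Y$ is invariant. Note that a Chabauty limit of subrings is a subring, since all the operations are continuous.

Suppose that $f_n\in Y$ and $f_n\to f$. After passing to a subsequence, $\htt(f_n)\to\htt$. If $x_n,y_n\in\htt(f_n)$ converge to $x,y$, then $f([x,y])=\lim f_n([x_n,y_n])=0$. So $f(\htt^2)=0$. Since $\chi_{f_n}\to\chi_f$ uniformly on compact sets, the characters $W(H(f_n),\chi_{f_n})$ converge to $W(H,\chi_f)$ pointwise on $C_c(\Sigma)$. Hence $(H(f_n),\chi_{f_n})\to(H,\chi_f)$. Corollary~\ref{coro:ind} and Theorem~\ref{theo:Fell}(ii) give
$$\pi_f\prec\Ind_H^G\chi_f\prec\{\pi_{f_n}\mid n\ge1\}.$$

Conversely, suppose that $\pi_f\prec\Pi(Y)$. We claim that for each $c=k,k-1,\ldots,1$ there are points $f_n\in Y$ and a convergent sequence of subrings $\lt_n\to\lt$ such that
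\begin{equation}\label{eq:claim}
f_n\big((\lt_n)^{c+1}\big)=0,\qquad\htt(f_n)=\htt(f_n|_{\lt_n}),\qquad(L_n,\pi_{f_n|_{\lt_n}})\to(L,\pi_{f|_\lt}).
\end{equation}
The point $f$ stays the same for all $c$. For $c=k$ take $\lt_n=\gt$, and use Proposition~\ref{prop:prim} and Lemma~\ref{lemm:select}.

Assume \eqref{eq:claim} for some $c\ge2$. Let $\lt_n'$ be the ideal of $\lt_n$ attached by \eqref{eq:prime} to $f_n|_{\lt_n}$ and $c$. After passing to a subsequence, $\lt_n'$ converges to a subring $\mt$ of $\lt$. By Theorem~\ref{theo:Fell}(i) and \eqref{eq:resprime},
$$\big(L_n',\ \Pi((L_n.f_n)|_{\lt_n'})\big)\to\big(M,\ \pi_{f|_\lt}|_M\big).$$
We have no control over the position of $\mt$ relative to $f$. Nevertheless, Theorem~\ref{theo:res} shows that $\pi_{f|_\mt}\prec\pi_{f|_\lt}|_M$. By Proposition~\ref{prop:prim} and Lemma~\ref{lemm:select}, after passing to a further subsequence there are $x_n\in L_n$ with
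$$\big(L_n',\ \pi_{(x_n.f_n)|_{\lt_n'}}\big)\to(M,\pi_{f|_\mt}).$$
The point $f_n$ vanishes on $(\lt_n')^c$, and $\htt(f_n)=\htt(f_n|_{\lt_n'})$ by \eqref{eq:stage}. The same holds for $x_n.f_n$, because $x_n$ normalizes $\lt_n'$. So $x_n.f_n$ and $\lt_n'\to\mt$ satisfy \eqref{eq:claim} with $c-1$ in place of $c$. This proves the claim.

For $c=1$, \eqref{eq:claim} says that $\lt_n=\htt(f_n)$ and $(L_n,\chi_{f_n})\to(L,\pi_{f|_\lt})$. By Lemma~\ref{lemm:char}, $\pi_{f|_\lt}$ is a multiple of a character $\chi$. For $x\in\lt$, Theorem~\ref{theo:res} for the abelian subring $\at=\ov{\Lambda x}$ gives $\chi_f|_\at\prec\chi|_\at$, so $\chi(x)=\chi_f(x)$. Lemma~\ref{lemm:char}, applied to all subsequences, now shows that the graphs
$$\Gamma_n=\{(x,f_n(x))\mid x\in\lt_n\}$$
converge to the graph $\Gamma$ of $f|_\lt$ as closed subgroups of the abelian group $\gt\times\Rp/\Zp$. Hence $\Gamma_n^\perp\to\Gamma^\perp$ in $\wh\gt\times\Zp$. Since $(f,-1)\in\Gamma^\perp$, for large $n$ there are $(e_n,-1)\in\Gamma_n^\perp$ with $e_n\to f$. Then $e_n\in f_n+\htt(f_n)^\perp$, and this coset lies in $\ov Y$ by Lemma~\ref{lemm:Puk}. Thus $f\in\ov Y$.
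\end{proof}

\subsection{The orbit method for Lazard rings}\label{sst:main}

For a set $S$ of representations of $G$ put
$$\Sp S=\{f\in\wh\gt\mid\pi_f\prec S\}.$$

\begin{theorem}\label{theo:main}
Let $\gt$ be a Lazard ring.

\textup{i)} The sets $\Sp S$ are exactly the closed invariant subsets of $\wh\gt$. We have $S\prec T$ if and only if $\Sp S\subset\Sp T$, and $\Sp S$ is the closure of $\bigcup_{\sigma\in S}\Sp\sigma$.

\textup{ii)} We have $\Sp\pi_f=\ov{G.f}$, and $f\mapsto\ker\pi_f$ induces a homeomorphism of $\wh\gt/{\approx}$ onto $\Prim C^*(G)$.

\textup{iii)} Let $\sigma,\rho$ be representations of $G$, let $\phi\colon\mt\to\gt$ be a morphism, and let $\tau$ be a representation of the group of a subring $\htt$. Then
\begin{gather*}
\Sp(\sigma\circ\phi)=\ov{\phi^*(\Sp\sigma)},\qquad\Sp(\sigma\otimes\rho)=\ov{\Sp\sigma+\Sp\rho},\\
\Sp(\Ind_H^G\tau)=\ov{G.\{f\in\wh\gt\mid f|_\htt\in\Sp\tau\}}.
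\end{gather*}
\end{theorem}
\begin{proof}
By Corollary~\ref{coro:all}, $S\sim\Pi(Y)$ for some $Y$. By Proposition~\ref{prop:cont}, $\Sp\Pi(Y)=\ov{G.Y}$ for every $Y$. In particular, $S\sim\Pi(\Sp S)$. This gives (i) and the formula for $\Sp\pi_f$.

By (i), the lattice of closed ideals of $C^*(G)$ is anti-isomorphic to the lattice of closed invariant subsets of $\wh\gt$. A primitive ideal therefore corresponds to a nonempty set which is not the union of two smaller closed invariant sets. Any two nonempty relatively open invariant subsets of such a set meet, so it is an orbit closure by Lemma~\ref{lemm:Baire}. Together with Proposition~\ref{prop:prim}, this shows that the map in (ii) is a bijection. The hull of $\ker S$ corresponds to the set of quasi-orbits in $\Sp S$, so this bijection matches the closed sets.

The formulas for pull-back and induction follow from Theorem~\ref{theo:res} and Corollary~\ref{coro:ind}. The outer tensor product $\pi_f\boxtimes\pi_e$ is induced from the character $\chi_{(f,e)}$ of $H(f)\times H(e)$. By the formula for induction and Lemma~\ref{lemm:Puk}, $\Sp(\pi_f\boxtimes\pi_e)=\ov{G.f}\times\ov{G.e}$. Hence $\Sp(\sigma\boxtimes\rho)=\Sp\sigma\times\Sp\rho$, and it remains to pull back along the diagonal $\gt\to\gt\times\gt$.
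\end{proof}

\begin{remark}
Let $\htt$ be any subring with $f(\htt^2)=0$. By (iii), $\Ind_H^G\chi_f\sim\pi_f$ if and only if $f+\htt^\perp\subset\ov{G.f}$. The usual recursive construction of polarizations satisfies this condition. Indeed, each of its steps replaces $\gt$ by $\{x\mid f([\at,x])=0\}$ for an ideal $\at$ with $f([\gt,[\gt,\at]])=0$. Then $(-a).f=f+f([a,\cdot\,])$ for $a\in\at$, and the proof of Lemma~\ref{lemm:Puk} applies. So our map is the usual Kirillov map.
\end{remark}

\section{Inductive limits}\label{sect:lim}

Let $\gt_1\subset\gt_2\subset\ldots$ be Lazard rings, where the inclusions are morphisms and closed embeddings. The levels may tend to infinity. Put $\gt=\bigcup\gt_n$ and $G=\bigcup G_n$. The group $G$ acts by homeomorphisms on the Polish space $\wh\gt=\varprojlim\wh{\gt_n}$.

A representation of $G$ is required to be continuous on each $G_n$, and $S\prec T$ means that $S|_{G_n}\prec T|_{G_n}$ for all $n$. This is the usual weak containment, since every compact subset of the inductive limit lies in some $G_n$. Let $\Prim G$ be the set of weak equivalence classes of irreducible representations, with closure given by weak containment. Put
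$$\Sp S=\{f\in\wh\gt\mid f|_{\gt_n}\in\Sp(S|_{G_n})\text{ for all }n\}.$$

\begin{theorem}\label{theo:lim}
\textup{i)} The sets $\Sp S$ are exactly the closed invariant subsets of $\wh\gt$, and $S\prec T$ if and only if $\Sp S\subset\Sp T$.

\textup{ii)} The sets $\Sp\pi$ with $\pi$ irreducible are exactly the orbit closures.

\textup{iii)} The resulting bijection between $\Prim G$ and $\wh\gt/{\approx}$ is a homeomorphism.
\end{theorem}

The main task is to construct an irreducible representation with a prescribed orbit closure. We obtain it from a generic pure state of an auxiliary $C^*$-algebra.

\subsection{Coherent sequences}

Call a sequence of closed $G_n$-invariant sets $X_n\subset\wh{\gt_n}$ \emph{coherent} if $X_n=\ov{X_{n+1}|_{\gt_n}}$ for all $n$. A closed invariant set $X\subset\wh\gt$ gives the coherent sequence $X_n=\ov{X|_{\gt_n}}$, and $X=\varprojlim X_n$. Conversely, the limit of a coherent sequence is closed and invariant, and its image in each $X_n$ is dense. The last assertion is the Mittag-Leffler theorem for an inverse sequence of complete metric spaces and continuous maps with dense images \cite[II, \S3.5]{Bo}. So coherent sequences correspond bijectively to closed invariant subsets of $\wh\gt$.

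By Theorem~\ref{theo:main}(iii), the sequence $\Sp(S|_{G_n})$ is coherent. Therefore
\begin{equation}\label{eq:coh}
\Sp(S|_{G_n})=\ov{(\Sp S)|_{\gt_n}}.
\end{equation}

Fix a nonempty closed invariant set $X$. Let $\sigma_n$ be a representation of $G_n$ with $\Sp\sigma_n=X_n$, and put $B_n=C^*(G_n)/\ker\sigma_n$. For $m\ge n$, Theorem~\ref{theo:main} gives $\sigma_m|_{G_n}\sim\sigma_n$. So the canonical map from $C^*(G_n)$ to the multiplier algebra $M(B_m)$ induces an embedding $B_n\subset M(B_m)$, and $B_nB_m$ spans a dense subspace of $B_m$. These embeddings extend to compatible unital embeddings $M(B_n)\subset M(B_m)$. Put
$$\Bu_m=\mathbb C1+B_1+\ldots+B_m\subset M(B_m),\qquad\Bu=\varinjlim\Bu_m.$$
These are separable unital $C^*$-algebras, and $B_m$ is an essential ideal of $\Bu_m$.

By Theorem~\ref{theo:main}(i), the closed ideals $I$ of $B_n$ correspond to the relatively open invariant subsets $V$ of $X_n$. A representation $\tau$ of $B_n$ is nonzero on $I$ exactly when $\Sp\tau$ meets $V$.

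\begin{lemma}\label{lemm:two}
Let the closed ideals $I_1,I_2$ of $B_n$ correspond to $V_1,V_2\subset X_n$, and let $m\ge n$. Then $I_1B_mI_2\ne0$ if and only if there is $e\in X_m$ such that $(G_m.e)|_{\gt_n}$ meets both $V_1$ and $V_2$.
\end{lemma}
\begin{proof}
The set $I_1B_mI_2$ lies in $B_m$. An irreducible representation $\tau$ of $B_m$ is nonzero on it if and only if the extension of $\tau$ to $M(B_m)$ is nonzero on both $I_1$ and $I_2$. This means that $\Sp(\tau|_{G_n})$ meets $V_1$ and $V_2$. By Theorem~\ref{theo:main}, the sets $\Sp(\tau|_{G_n})$ are exactly the closures of the sets $(G_m.e)|_{\gt_n}$, $e\in X_m$.
\end{proof}

\subsection{Irreducible representations}

\begin{proposition}\label{prop:orbit}
If $\pi$ is an irreducible representation of $G$ then $\Sp\pi$ is an orbit closure.
\end{proposition}
\begin{proof}
Put $X=\Sp\pi$. By \eqref{eq:coh}, $X$ is nonempty and $\pi$ represents each $B_m$ faithfully. Let $U_1,U_2$ be nonempty open subsets of $X$. After shrinking them, we may assume that they are the preimages of open sets $O_1,O_2\subset X_n$. Let $I_i\subset B_n$ be the nonzero ideal corresponding to $G_n.O_i$.

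Since $\pi$ is irreducible, $\pi(I_1)\pi(g)\pi(I_2)\ne0$ for some $m\ge n$ and $g\in G_m$. The operator $\pi(g)$ lies in the strong closure of $\pi(B_m)$, so $I_1B_mI_2\ne0$. By Lemma~\ref{lemm:two}, there are $e\in X_m$ and $g_1,g_2\in G_m$ with $(g_i.e)|_{\gt_n}\in O_i$. This is an open condition on $e$, so we may take $e=f|_{\gt_m}$ with $f\in X$. Then $g_i.f\in U_i$, and Lemma~\ref{lemm:Baire} applies.
\end{proof}

\begin{proposition}\label{prop:exist}
For every $f\in\wh\gt$ there is an irreducible representation $\pi$ of $G$ with $\Sp\pi=\ov{G.f}$.
\end{proposition}
\begin{proof}
Construct $\Bu$ from $X=\ov{G.f}$. We first show that $\Bu$ is prime. Two nonzero closed ideals of $\Bu$ have nonzero intersections with $\Bu_n$ for large $n$. As $B_n$ is essential in $\Bu_n$, they have nonzero intersections $I_1,I_2$ with $B_n$. Since $(G.f)|_{\gt_n}$ is dense in $X_n$, the set $(G_m.f)|_{\gt_n}$ meets both of the corresponding open sets for large $m$. So $I_1B_mI_2\ne0$ by Lemma~\ref{lemm:two}.

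The space $\mathcal P$ of pure states of $\Bu$ is a Baire space, and the natural surjection $\mathcal P\to\Prim\Bu$ is continuous and open \cite[\S4.3]{Pe}. The space $\Prim\Bu$ has a countable base, and its nonempty open subsets are dense because $\Bu$ is prime. Hence the pure states whose GNS representation is faithful form a dense $G_\delta$ in $\mathcal P$.

For $n\ge1$ and $\varepsilon>0$, consider the open set
$$\mathcal P_{n,\varepsilon}=\{\omega\in\mathcal P\mid\omega(1-u)<\varepsilon\text{ for some }u\in B_n,\ 0\le u\le1\}.$$
We claim that it is dense. By Choquet's lemma \cite[25.13]{Ch}, an extreme point of a compact convex set has a base of neighbourhoods consisting of open slices. So every nonempty open subset of $\mathcal P$ contains a nonempty set $\{\omega\in\mathcal P\mid\omega(b)>0\}$ with $b=b^*\in\Bu$. After approximating $b$ and subtracting a small constant, we may assume that $b\in\Bu_m$ with $m\ge n$.

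The representation $\sigma_m$ is faithful on $\Bu_m$ and nondegenerate on $B_n$. Hence it has a vector state $\omega_0$ with $\omega_0(b)>0$, and $\omega_0(1-u)\to0$ along an approximate unit of $B_n$. Put $t=\|b\|/\varepsilon$, and choose $u$ in this approximate unit with $\omega_0(b-t(1-u))>0$. The self-adjoint element $b-t(1-u)$ has a positive point in its spectrum, so some $\omega\in\mathcal P$ is strictly positive on it. Then $\omega(b)>t\,\omega(1-u)\ge0$, and so $\omega(1-u)<\varepsilon$. This proves the claim.

By Baire's theorem, some pure state lies in all the sets $\mathcal P_{n,1/j}$ and has a faithful GNS representation $\rho$. Let $v$ be its cyclic unit vector. For $0\le u\le1$ we have $\|v-\rho(u)v\|^2\le\langle\rho(1-u)v,v\rangle$, so $v\in\ov{\rho(B_m)v}$ for every $m$. For $m\ge n$ and $b\in\Bu_m$, it follows that $\rho(b)v$ lies in $\ov{\rho(B_m)v}$, which is the closed span of $\rho(B_n)\rho(B_m)v$. Thus $\rho$ is nondegenerate on every $B_n$.

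Consequently, $\rho|_{B_n}$ comes from a representation $\rho_n$ of $G_n$ with $\Sp\rho_n=X_n$. The extension of $\rho|_{B_{n+1}}$ to multipliers agrees with $\rho$ on $B_n$, so $\rho_{n+1}|_{G_n}=\rho_n$. The $\rho_n$ therefore define a representation $\pi$ of $G$ with $\Sp\pi=X$. It has the same commutant as $\rho$, so it is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lim}]
By \eqref{eq:coh} and Theorem~\ref{theo:main}(i), $S\prec T$ if and only if $\Sp S\subset\Sp T$. For the same reason, $\Sp S$ and the closure of $\bigcup_{\sigma\in S}\Sp\sigma$ define the same coherent sequence, so they are equal. Part (ii) consists of Propositions~\ref{prop:orbit} and~\ref{prop:exist}. Every closed invariant set is a union of orbit closures, which completes the proof of (i). Finally, $\pi\prec S$ if and only if $\Sp\pi$ lies in the closure of $\bigcup_{\sigma\in S}\Sp\sigma$. This gives (iii).
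\end{proof}

\begin{example}
Let $\gt_n$ be the Lie algebra of strictly upper-triangular real $n\times n$ matrices, embedded in $\gt_{n+1}$ as the upper left corner. Identify $\wh{\gt_n}$ with $\gt_n^*$, and let $\lambda\in\gt_{2n}^*$ be the trace of the upper right $n\times n$ block. If $x\in\gt_{2n}$ has the matrix $A$ in this block and zeros elsewhere, then $(x.\lambda)(y)=\mathrm{tr}(yA)$ for $y\in\gt_n$. So the orbit of $\lambda$ restricts onto all of $\gt_n^*$, and $\wh\gt$ has a dense orbit by Lemma~\ref{lemm:Baire}. By Theorem~\ref{theo:lim}, the finitary unitriangular group has an irreducible representation which weakly contains all of its representations.
\end{example}

\section{Orbits and quasi-orbits}\label{sect:ex}

Recall that $C^*(G)$ is \emph{liminal} if it acts by compact operators in every irreducible representation. In this case irreducible representations are determined by their kernels, so Theorem~\ref{theo:main} identifies the unitary dual of $G$ with $\wh\gt/{\approx}$. We now show that this space can still differ from $\wh\gt/G$.

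Fix a prime $p\ge5$. Let $D=\bigoplus_{n\ge1}\Fp_p$ be discrete and $K=\prod_{n\ge1}\Fp_p$ be compact. Sequences are multiplied coordinatewise. Put $V=K\times K\times D\times\Fp_p$, and let $x\in D$ act on $V$ by
$$[x,(a,b,c,z)]=\Big(0,\ xa,\ xb,\ \sum\nolimits_nx_nc_n\Big).$$
These operators are continuous and commute with each other, and any product of four of them is zero. So the semidirect product $\gt=D\ltimes V$ of the abelian Lie rings $D$ and $V$ is a Lazard ring of class and level four. The group $G$ is the semidirect product of the groups $D$ and $V$.

\begin{theorem}\label{theo:ex}
For this ring $\gt$, the algebra $C^*(G)$ is liminal. However, $\wh\gt$ contains an orbit which is not locally closed, and whose quasi-orbit consists of uncountably many orbits.
\end{theorem}
\begin{proof}
Identify $\wh V$ with $D\times D\times K\times\Fp_p$ by the coordinate pairing. Composition with $e^{\ad x}$, $x\in D$, sends $(\alpha,\beta,\gamma,\zeta)$ to
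$$\big(\alpha+x\beta+\tfrac12x^2\gamma+\tfrac16x^3\zeta,\quad\beta+x\gamma+\tfrac12x^2\zeta,\quad\gamma+x\zeta,\quad\zeta\big).$$
Fixing $(\alpha,\beta,\zeta)$ divides $\wh V$ into compact open pieces. We claim that each $D$-orbit meets each piece in a finite set. If $\zeta=0$, this holds because $\gamma$ is constant on the orbit. Let $\zeta\ne0$, and suppose that $x$ moves $(\alpha,\beta,\gamma,\zeta)$ within its piece. If $\beta_n=0$ and $x_n\ne0$, then
$$2\gamma_n+x_n\zeta=0,\qquad3\gamma_n+x_n\zeta=0.$$
This gives $x_n\zeta=0$, a contradiction. So $x$ is supported in the finite support of $\beta$, and the claim follows.

In particular, the $D$-orbits in $\wh V$ are closed. By Mackey's theorem on regular semidirect products \cite[\S6.6]{Fo}, every irreducible representation $\pi$ of $G$ is induced from a character of $D_\xi\ltimes V$ extending some $\xi\in\wh V$, where $D_\xi$ is the stabilizer of $\xi$. So $\pi|_V$ is the direct sum of the characters in the orbit of $\xi$, each taken once.

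By the claim, every character of the compact open subgroup $C=K\times K\times0\times\Fp_p$ has finite multiplicity in $\pi$. Hence each open subgroup of $C$ has a finite-dimensional space of fixed vectors. It follows that locally constant functions with compact support act by operators of finite rank. These functions are dense in $C^*(G)$, so $C^*(G)$ is liminal.

Now let $f\in\wh\gt$ be given by $f(x;a,b,c,z)=z/p$. For $v=(a,b,c,z)\in V$ we have $v.f=f+\psi$, where $\psi$ vanishes on $V$ and $\psi(x)=\frac1p\sum_nc_nx_n$ for $x\in D$. So $f$ is fixed by the open subgroup $C$, and $G.f$ is countable. On the other hand, these $\psi$ are dense in $V^\perp\cong K$. Thus $f$ is not isolated in $G.f$, and by homogeneity no point of $G.f$ is. A nonempty countable locally compact Hausdorff space has an isolated point, so $G.f$ is not locally closed.

Finally, $G$ fixes $V^\perp$ pointwise, and $f+V^\perp\subset\ov{G.f}$. Hence $\ov{G.f}$ is stable under translation by $V^\perp$. For every $\psi\in V^\perp$, the orbit $G.(f+\psi)=G.f+\psi$ is therefore countable and has closure $\ov{G.f}$. Since $V^\perp$ is uncountable, there are uncountably many such orbits.
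\end{proof}

\end{document}
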